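\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
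\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Fourier-Mukai partners of Hilbert schemes of points on a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We shall show that the derived category of a Hilbert scheme of points determines
that of the surface, for every non-ruled surface which is not bielliptic.
For an elliptic surface with numerically non-trivial canonical class and
non-constant Jacobian, we also classify all Fourier-Mukai partners
of the Hilbert scheme up to $K$-equivalence.
\end{abstract}

\maketitle

\section{Introduction}

The classification of complex surfaces up to derived equivalence began with the work of
Mukai and Orlov on abelian surfaces and K3 surfaces.
Bridgeland \cite{Br} constructed further equivalences for elliptic surfaces,
the relative Fourier-Mukai transforms.
By Bridgeland and Maciocia \cite{BM1} and Kawamata \cite{Ka},
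only these three kinds of surfaces can have non-trivial Fourier-Mukai partners.

Let $X^{[n]}$ be the Hilbert scheme of $n$ points on a smooth projective surface $X$.
Ploog \cite{Pl} proved that $\D(X) \cong \D(Y)$ implies $\D(X^{[n]}) \cong \D(Y^{[n]})$.
The converse was proved for K3 surfaces by Beckmann \cite{Be}, and
under positivity assumptions on $\pm K_X$ by Belmans, Oberdieck and Rennemo \cite{BOR}.
For the corresponding problem about isomorphisms, see \cite{BOR} and \cite{BSV}.
As far as we know, the converse was open for elliptic surfaces with
$K_X \not\equiv 0$ and for Enriques surfaces.
We shall prove it in these cases and in almost all other non-ruled cases.

\begin{thm}[{Theorem \ref{thm:converse}}]\label{thm:A}
Let $X$ and $Y$ be smooth projective surfaces over $\CC$ and $n \geq 2$.
Assume that one of the following holds.
\begin{enumerate}
\item[(1)] $\kappa(X) \geq 0$ and $X$ is not a (minimal) bielliptic surface.
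\item[(2)] $X$ is a relatively minimal elliptic surface with $\kappa(X)=-\infty$.
\end{enumerate}
Then $\D(X^{[n]}) \cong \D(Y^{[n]})$ if and only if $\D(X) \cong \D(Y)$.
\end{thm}

For elliptic surfaces, we can also treat partners which are not assumed to be Hilbert schemes.
Let $\pi:X \to C$ be a relatively minimal elliptic surface.
Its generic fiber $X_\eta$ is a torsor under an elliptic curve $E$ over $K:=\CC(C)$,
with a class $\xi \in H^1(K,E)$.
We denote by $J^a(X) \to C$ the relatively minimal model of $\Pic^a(X_\eta)$.
We say that $E$ is constant if it comes from an elliptic curve over $\CC$.

\begin{thm}[{Theorem \ref{thm:partners}}]\label{thm:B}
Assume that $K_X \not\equiv 0$ and that $E$ is not constant.
Then every Fourier-Mukai partner of $X^{[n]}$ is $K$-equivalent to
$J^a(X)^{[n]}$ for an integer $a$ prime to $\ord \xi$.
Moreover $Y \mapsto Y^{[n]}$ is a bijection from the isomorphism classes of partners of $X$
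to the $K$-equivalence classes of partners of $X^{[n]}$.
\end{thm}

Thus, up to $K$-equivalence, the relative Fourier-Mukai transforms of $X$ account for all
partners of $X^{[n]}$.
For the proof, we restrict an equivalence to the generic fiber of $X^{[n]} \to C^{(n)}$.
This fiber is a torsor under an $n$-dimensional abelian variety, but
the monodromy leaves only one copy of $\SL(2,\ZZ)$ to act on its class.
The passage to the generic fiber follows Toda \cite{To} and Lieblich and Olsson \cite{LO}.
Derived equivalences of torsors were studied by Antieau, Krashen and Ward \cite{AKW}.

For Enriques surfaces, we follow Taelman \cite{Ta} in using a Lie algebra which comes from
Hochschild cohomology, and then recover the period lattice from its reflections.
Bielliptic surfaces and the remaining birationally ruled surfaces are not settled here.

The sections are arranged as follows.
In section \ref{sect:pre}, we collect facts on Hilbert schemes, canonical bundles and torsors.
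In section \ref{sect:elliptic}, we treat elliptic surfaces and prove Theorem \ref{thm:B}.
In section \ref{sect:other}, we treat the other surfaces in Theorem \ref{thm:A}.
In section \ref{sect:example}, we count partners in examples.

\section{Preliminaries}\label{sect:pre}

Varieties are defined over $\CC$ unless another field is named.
$\D(M)$ is the bounded derived category of coherent sheaves.
A partner of $M$ is a smooth projective variety $M'$ with $\D(M) \cong \D(M')$.
Numerical equivalence is denoted by $\equiv$.

\subsection{Hilbert schemes of points.}

Let $V^{(n)}$ be the symmetric product of a variety $V$.
For $L \in \Pic(V)$, the line bundle $L^{\boxtimes n}$ descends to a line bundle $L_n$ on $V^{(n)}$.
For a surface $X$, we use the same symbol for its pull-back to $X^{[n]}$.
We have
\begin{equation}\label{eq:hilb}
\omega_{X^{[n]}}=(\omega_X)_n,\quad H^0(L_n)=S^n H^0(L),\quad
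(L_n^{2n})=\frac{(2n)!}{2^n n!}(L^2)^n.
\end{equation}
We also have $q(X^{[n]})=q(X)$ and $\kappa(X^{[n]})=n\kappa(X)$.
The pull-back of $L_n$ by a map $X \to X^{(n)}$, $x \mapsto x+z$, is $L$.
Hence $L$ is nef, globally generated or trivial if and only if so is $L_n$.

For an irreducible curve $\Gamma \subset X$, the subschemes meeting $\Gamma$ form a prime divisor
$D_\Gamma \in |\OO_X(\Gamma)_n|$, which is birational to $\Gamma \times X^{[n-1]}$.

\subsection{Derived equivalences and canonical bundles.}

\begin{defn}
A birational map $M \dashrightarrow M'$ of smooth projective varieties is a $K$-equivalence if
the pull-backs of $K_M$ and $K_{M'}$ to a common resolution $W$ are numerically equivalent.
\end{defn}

By the negativity lemma, we then have $K_{W/M}=K_{W/M'}$.
So a $K$-equivalence is an isomorphism in codimension one, and it identifies
$H^0(mK_M)$ with $H^0(mK_{M'})$ for all $m \in \ZZ$.

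Let $\Phi:\D(M) \to \D(M')$ be an equivalence with the kernel $\PP$.
Let $p$ and $p'$ be the projections from $M \times M'$.

\begin{lem}[{\cite{Ka}, \cite{To}, \cite[Ch.~4 and 6]{Hu}, \cite{PS}}]\label{lem:can}
\leavevmode
\begin{enumerate}
\item[(1)]
There are isomorphisms
$\PP \otimes p^*\omega_M^m \cong \PP \otimes {p'}^*\omega_{M'}^m$ $(m \in \ZZ)$
and isomorphisms $s \mapsto s'$ of the canonical rings and of the anticanonical rings,
such that the multiplication by $p^*s$ on $\PP$ corresponds to the multiplication by ${p'}^*s'$.
\item[(2)]
$\Supp \PP$ surjects onto both factors, and $p^*K_M \equiv {p'}^*K_{M'}$ on
the normalization of each of its components.
\item[(3)]
The dimension, the irregularity, the order of the canonical bundle and its nefness are
the same for $M$ and $M'$.
\end{enumerate}
\end{lem}

The following is essentially Kawamata's argument in \cite{Ka}.

\begin{lem}\label{lem:K}
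We set $d:=\dim M$. If $K_M$ is big or $(K_M^d) \ne 0$, then $M$ and $M'$ are $K$-equivalent.
\end{lem}

\begin{proof}
The first case is \cite[Thm.~2.3]{Ka}.
Assume that $(K_M^d) \ne 0$.
Let $Z$ be the normalization of a component of $\Supp \PP$ dominating $M$, and $e:=\dim Z-d$.
For an ample divisor $H'$ on $M'$, the projection formula gives
$(p^*K_M^d \cdot {p'}^*{H'}^e)_Z \ne 0$.
By Lemma \ref{lem:can} (2), this number equals $({p'}^*K_{M'}^d \cdot {p'}^*{H'}^e)_Z$.
Hence $e=0$.

So $\Phi(\CC_x)$ has finite support for a general $x \in M$, and
it is a shift of a skyscraper sheaf by \cite[Lem.~4.5]{Hu}.
By \cite[Cor.~6.14]{Hu}, $\Supp \PP$ is generically the graph of a birational map.
This map is a $K$-equivalence by Lemma \ref{lem:can} (2).
\end{proof}

\subsection{Torsors under abelian varieties.}\label{subsect:torsor}

Let $F$ be a field of characteristic $0$.
For an abelian variety $A$ over $F$, we set $P(A):=A \times \widehat{A}$.
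For a homomorphism $\psi:P(A) \to P(A')$, we write
$$
\psi=\begin{pmatrix} \alpha & \beta\\ \gamma & \delta \end{pmatrix},\qquad
\psi^\dagger:=\begin{pmatrix} \widehat{\delta} & -\widehat{\beta}\\
-\widehat{\gamma} & \widehat{\alpha} \end{pmatrix}.
$$
An isomorphism $\psi$ is isometric if $\psi^{-1}=\psi^\dagger$.
A point $v=(a,L) \in P(A)$ defines an autoequivalence $G_v:=L \otimes t_{a*}(-)$.

\begin{thm}[{\cite{Or}, \cite{Po}}]\label{thm:orlov}
Assume that $F=\overline{F}$.
Every equivalence $\Psi:\D(A) \to \D(A')$ induces an isometric isomorphism $\psi$ with
$\Psi \circ G_v \cong G_{\psi(v)} \circ \Psi$.
Every isometric isomorphism is obtained in this way, and
it determines $\Psi$ up to a shift and a composition with some $G_v$.
\end{thm}

\begin{lem}\label{lem:torsor}
Let $T$ and $T'$ be torsors under $A$ and $A'$ with the classes $\zeta$ and $\zeta'$.
A Fourier-Mukai equivalence $\Phi:\D(T) \to \D(T')$ over $F$ induces an isometric isomorphism
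$\psi:P(A) \to P(A')$ over $F$.
If $\psi$ is also induced by an equivalence $\Psi_0:\D(A) \to \D(A')$ over $F$, then
$$
\psi_*(\zeta,0)=(\zeta',0) \in H^1(F,P(A')).
$$
\end{lem}

\begin{proof}
We choose $\overline{F}$-points of $T$ and $T'$.
They give cocycles $\zeta_\sigma$ and $\zeta'_\sigma$, and they identify
$\Phi_{\overline{F}}$ with an equivalence
$\Psi:\D(A_{\overline{F}}) \to \D(A'_{\overline{F}})$.
Let $\psi$ be the induced isomorphism.
Since $\Phi$ is defined over $F$, the conjugate of $\Psi$ by a Galois element $\sigma$ is
$$
{}^\sigma \Psi \cong G_{(-\zeta'_\sigma,0)} \circ \Psi \circ G_{(\zeta_\sigma,0)}
\cong G_{\psi(\zeta_\sigma,0)-(\zeta'_\sigma,0)} \circ \Psi.
$$
In particular ${}^\sigma \psi=\psi$.
If $\Psi_0$ exists, then $\Psi \cong G_v \circ \Psi_0[k]$ for some $v$ and $k$.
Hence $\psi(\zeta_\sigma,0)-(\zeta'_\sigma,0)=\sigma(v)-v$ is a coboundary.
\end{proof}

Assume that $A$ is principally polarized by a divisor $\Theta$ defined over $F$.
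Then $P(A)=A \times A$ has an isometric action of $\SL(2,\ZZ)$.
Each element is induced by an autoequivalence over $F$, since
the Poincar\'{e} bundle and $\otimes \OO_A(\Theta)$ give generators \cite{Mu}.

\begin{lem}\label{lem:SL2}
Assume moreover that every element of $\End_F(A) \otimes \QQ$ fixed by the Rosati involution
belongs to $\QQ$.
Then every isometric isomorphism $\psi:P(A) \to P(A')$ over $F$ has the form
$(\alpha \times \widehat{\alpha}^{-1}) \circ g$, where $\alpha:A \to A'$ is an isomorphism
and $g \in \SL(2,\ZZ)$.
This applies to every elliptic curve.
\end{lem}

\begin{proof}
There is no non-trivial symmetric idempotent, so $A$ is simple over $F$.
From $\psi \psi^\dagger=1$, we get $\alpha \widehat{\beta}=\beta \widehat{\alpha}$.
If $\alpha \ne 0$, then it is an isogeny and $\alpha^{-1}\beta$ is symmetric.
Thus $\alpha$ and $\beta$ are linearly dependent over $\QQ$ in any case.
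Composing $\psi$ with an element of $\SL(2,\ZZ)$, we may assume that $\beta=0$.
Then $\alpha$ is an isomorphism and $\delta=\widehat{\alpha}^{-1}$.
Now $(\alpha \times \widehat{\alpha}^{-1})^{-1}\psi$ is a unipotent triangular matrix.
Its off-diagonal entry is symmetric, and hence it is an integer.
\end{proof}

\section{Hilbert schemes of points on an elliptic surface}\label{sect:elliptic}

\subsection{The generic fiber.}

For canonical fibrations, the next statement is found in \cite{To} and \cite{LO}.
We give a proof which also allows $m<0$.

\begin{prop}\label{prop:generic}
Let $f:M \to B$ be a surjective morphism of smooth projective varieties with connected fibers.
Assume that $mK_M=f^*H$, where $m \ne 0$ and $H$ is ample.
Let $M'$ be a partner of $M$.
After replacing $m$ and $H$ by a multiple,
there is a morphism $f':M' \to B$ with connected fibers such that $mK_{M'}={f'}^*H$
and the generic fibers of $f$ and $f'$ are Fourier-Mukai equivalent over $\CC(B)$.
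\end{prop}

\begin{proof}
We may assume that $\bigoplus_{k \geq 0} H^0(kH)$ is generated in degree one.
We take $(x,y) \in \Supp \PP$ and $s \in H^0(H)=H^0(mK_M)$.
By Lemma \ref{lem:can} (1), $s'$ acts on $\Phi(\CC_x)$ invertibly if $s(x) \ne 0$,
and by zero if $s(x)=0$.
Hence $s(x)=0$ if and only if $s'(y)=0$.
So $|mK_{M'}|$ is base point free and defines $f':M' \to B$, and
$\Supp \PP \subset M \times_B M'$.
The inverse kernel has the same support.
Therefore $\PP$ restricts to the kernel $\PP_U$ of an equivalence
$\D(M_U) \to \D(M'_U)$ for every open subset $U \subset B$.

We take an affine $U$ over which $f$ and $f'$ are smooth, with an \'{e}tale map
$(t_1,\dots,t_r):U \to \mathbb{A}^r$ given by ratios of sections of $H$.
The functions $\tau_i:=p^*t_i-{p'}^*t_i$ define a smooth morphism
$Z:=M_U \times M'_U \to \mathbb{A}^r$.
Its zero fiber $Z_0$ contains $M_U \times_U M'_U$ as an open and closed subscheme.
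By Lemma \ref{lem:can} (1), $\tau_i=0$ in $\End(\PP_U)$.
Since convolution with $\PP_U$ is invertible,
$\Ext^j(\PP_U,\PP_U)=\Ext^j(\OO_\Delta,\OO_\Delta)=0$ for $j<0$.

We claim that $\PP_U$ is a direct image from $Z_0$.
We set $R:=\CC[\tau_1,\dots,\tau_r]$ and take an injective resolution $I$ of $\PP_U$.
Let $\mathcal{E}$ be the canonical truncation of $\Hom^\bullet(I,I)$ in degrees $\leq 0$.
Then $\mathcal{E} \to \End(\PP_U)$ is a surjective quasi-isomorphism of dg $R$-algebras.
Let $\Lambda \to R/(\tau_1,\dots,\tau_r)$ be a cofibrant resolution as a dg $R$-algebra.
The homomorphism $\Lambda \to \End(\PP_U)$ lifts to $\mathcal{E}$.
Thus $I$ is a dg module over $\OO_Z \otimes_R \Lambda$, which is quasi-isomorphic to $\OO_{Z_0}$
by flatness. This proves the claim.

So the equivalence over $U$ has a kernel on $M_U \times_U M'_U$.
Taking the Verdier quotients by the objects whose supports do not dominate $U$,
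we get the required equivalence of the generic fibers.
\end{proof}

From now on, $\pi:X \to C$ is a relatively minimal elliptic surface with $K_X \not\equiv 0$,
and $n \geq 2$. We use the notation $K$, $E$, $\xi$ of the introduction.
By the canonical bundle formula, $mK_X=\pi^*H$ for some $m \ne 0$ and an ample divisor $H$ on $C$.
Then Proposition \ref{prop:generic} applies to
$$
f:X^{[n]} \to C^{(n)},\qquad mK_{X^{[n]}}=f^*H_n.
$$
If $a$ is prime to $\ord \xi$, then $\D(X) \cong \D(J^a(X))$ by a kernel supported on
$X \times_C J^a(X)$ (\cite{Br}, \cite[sect.~4]{BM1}).
By Lemma \ref{lem:can} (2), $mK_{J^a(X)}$ is numerically the pull-back of the same divisor $H$.

We set $F:=\CC(C^{(n)})$ and $\widetilde{F}:=\CC(C^n)$.
Let $A$ be the abelian variety over $F$ obtained by descent from
$$
A_{\widetilde{F}}=E_1 \times \cdots \times E_n,\qquad E_i:=\pr_i^*E,
$$
where $\mathfrak{S}_n$ permutes the factors.
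The sum of the pull-backs of the origins descends to a divisor on $A$ defining a principal polarization.
The generic fiber $T$ of $f$ is a torsor under $A$.
Its class $\zeta$ restricts to $(\pr_1^*\xi,\dots,\pr_n^*\xi)$ over $\widetilde{F}$.
The map $X_\eta \to \Pic^a(X_\eta)$ is equivariant along the multiplication by $a$.
Hence the generic fiber of $J^a(X)^{[n]} \to C^{(n)}$ has the class $a\zeta$.

\begin{lem}\label{lem:slice}
Let $E'$ be an elliptic curve and $P$ an abelian variety over $K$.
\begin{enumerate}
\item[(1)]
$\Hom_{\widetilde{F}}(E_i,E'_i)=\Hom_K(E,E')$.
For $i \ne j$, we have $\Hom_{\widetilde{F}}(E_j,E'_i)=0$ unless $E$ and $E'$ are both constant.
\item[(2)]
$\pr_1^*$ is injective on $H^1(K,P)$.
If $P$ is constant and $\sum_j \pr_j^*\eta_j=0$ in $H^1(\widetilde{F},P)$ with $\eta_j \in H^1(K,P)$,
then all $\eta_j$ vanish.
\end{enumerate}
\end{lem}

\begin{proof}
We call a curve in $C^n$ an $i$-slice if all coordinates except the $i$-th are fixed and general.

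(1) The first claim holds since $K$ is algebraically closed in $\widetilde{F}$.
A non-zero homomorphism $E_j \to E'_i$ restricts on an $i$-slice to an isogeny from a constant curve to $E'$.
Its kernel is constant, and so is $E'$. The dual isogeny shows that $E$ is constant.

(2) We spread out the torsors and a trivialization over an open subset of $C^n$, and
restrict them to an $i$-slice.
Then $\pr_i^*\eta_i$ becomes $\eta_i$.
For $j \ne i$, $\pr_j^*\eta_j$ becomes trivial, since it is pulled back from a $\CC$-point.
\end{proof}

\subsection{Recovering the surface.}

Let $Y \to C'$ be a second relatively minimal elliptic surface such that
$mK_Y$ is the pull-back of an ample divisor $H'$.
We denote the associated objects by $E'$, $\xi'$, $A'$ and $T'$.

\begin{prop}\label{prop:recover}
Let $h:C^{(n)} \to {C'}^{(n)}$ be an isomorphism with $h^*H'_n \equiv H_n$.
Assume that $T$ and $h^*T'$ are Fourier-Mukai equivalent over $F$.
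Then $Y \cong J^a(X)$ for an integer $a$ prime to $\ord \xi$.
If $T \cong h^*T'$, then $Y \cong X$.
\end{prop}

\begin{proof}
(I) We first prove that $h$ is induced by an isomorphism $C \to C'$.
For $c \in C$, we set $D_c:=c+C^{(n-1)}$.
It is sufficient to show that $h$ and $h^{-1}$ preserve these families of divisors.
Indeed, $nc$ is the only point of $D_c$ which lies on no other member of the family.
So $h$ restricts to an isomorphism $h_0:C \to C'$ of the small diagonals with $h(D_c)=D_{h_0(c)}$,
and then $h=h_0^{(n)}$.

The two curves have the same genus $q(C^{(n)})$. Assume that it is positive.
Since $H_n \equiv (\deg H)D_c$ and $(D_c^n)=1$, we get $h(D_c) \equiv D_{c'}$ for $c' \in C'$.
As $H_1({C'}^{(n)},\ZZ)=H_1(C',\ZZ)$ is torsion free,
we have $h(D_c) \in |L_n|$ for a line bundle $L$ of degree one on $C'$.
Since $H^0(L_n)=S^nH^0(L)$ and $h^0(L) \leq 1$, the divisor $h(D_c)$ is one of the $D_{c'}$.

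Assume that the genus is zero.
Then $h$ is a linear isomorphism of projective spaces and the $D_c$ are hyperplanes.
Let $\Delta \subset C^{(n)}$ and $\Delta' \subset {C'}^{(n)}$ be the discriminants.
They are irreducible of degree $2n-2 \geq 2$.
By Lemma \ref{lem:torsor}, $A$ and $h^*A'$ are isogenous, so they have the same divisors of bad reduction.
The inertia group at $\Delta$ acts on the Tate module of $A$ by exchanging two factors.
Hence $A$ has bad reduction at $\Delta$.
On the other hand, $A'$ has good reduction outside $\Delta'$ and finitely many hyperplanes.
Therefore $h(\Delta)=\Delta'$.
The tangent hyperplane of $\Delta$ at a general point $2c+z$ is $D_c$, and so our claim follows.

(II) We may now assume that $C=C'$ and that $h$ is the identity.
Let $\psi:P(A) \to P(A')$ be the isometric isomorphism in Lemma \ref{lem:torsor}.
Over $\widetilde{F}$, it is an $\mathfrak{S}_n$-equivariant matrix of homomorphisms
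$\psi_{ij}:P(E_j) \to P(E'_i)$.
By Lemma \ref{lem:slice} (1), there are $u,w:P(E) \to P(E')$ such that
$$
\psi_{ii}=\pr_i^*u,\qquad \psi_{ij}=w \quad (i \ne j),
$$
where $w=0$ unless $E$ and $E'$ are both constant.
We note that $u-w$ is an isometric isomorphism.
This is clear if $w=0$.
In the constant case, it follows by applying $\psi^\dagger\psi=1$ and $\psi\psi^\dagger=1$ to the points
$(v,-v,0,\dots,0)$.
By Lemma \ref{lem:SL2},
\begin{equation}\label{eq:u-w}
u-w=(\alpha \times \widehat{\alpha}^{-1}) \circ g,\qquad
\alpha:E \overset{\sim}{\to} E',\quad
g=\begin{pmatrix} a & b\\ k & l \end{pmatrix} \in \SL(2,\ZZ).
\end{equation}

We also note that $\psi$ is induced by an equivalence
$\D(A_{\widetilde{F}}) \to \D(A'_{\widetilde{F}})$ over $\widetilde{F}$.
In the constant case, this is Theorem \ref{thm:orlov} over $\CC$.
Otherwise $u$ is induced by an equivalence over $K$ by \eqref{eq:u-w}, and
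we take the exterior product of its $n$ pull-backs.
We apply Lemma \ref{lem:torsor} over $\widetilde{F}$ and take the first component:
$$
\pr_1^*(\xi',0)=\pr_1^*u_*(\xi,0)+\sum_{j \geq 2}\pr_j^*w_*(\xi,0).
$$
By Lemma \ref{lem:slice} (2), $(\xi',0)=u_*(\xi,0)$ and $w_*(\xi,0)=0$.
Then \eqref{eq:u-w} gives $\xi'=\alpha_*(a\xi)$ and $k\xi=0$.
Since $\gcd(a,k)=1$, $a$ is prime to $\ord \xi$.
By the uniqueness of the relatively minimal model, $Y \cong J^a(X)$.

If the equivalence comes from an isomorphism, then $\psi$ preserves the two factors of $P(A)$.
In this case $g=\pm 1$, and hence $Y \cong X$.
\end{proof}

\begin{cor}\label{cor:elliptic}
Let $Y$ be a smooth projective surface.
\begin{enumerate}
\item[(1)] If $\D(X^{[n]}) \cong \D(Y^{[n]})$, then $\D(X) \cong \D(Y)$.
\item[(2)] If $X^{[n]}$ and $Y^{[n]}$ are $K$-equivalent, then $X \cong Y$.
\end{enumerate}
\end{cor}

\begin{proof}
In both cases, after replacing $m$ by a multiple,
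$|mK_{Y^{[n]}}|$ defines a morphism $f':Y^{[n]} \to C^{(n)}$ with connected fibers
such that $mK_{Y^{[n]}}={f'}^*H_n$.
For (1) this is Proposition \ref{prop:generic}, and for (2) it is seen on a common resolution.
By \eqref{eq:hilb}, $mK_Y$ is globally generated and has Iitaka dimension one.
So it defines a fibration $Y \to C'$, and $K_Y$ has degree zero on every component of every fiber.
Thus $Y \to C'$ is a relatively minimal elliptic surface.

Both $f'$ and $Y^{[n]} \to {C'}^{(n)}$ are the fibration defined by $mK_{Y^{[n]}}$.
Hence they differ by an isomorphism $h$ with $h^*H'_n \equiv H_n$.
In case (1), $T$ and $h^*T'$ are Fourier-Mukai equivalent by Proposition \ref{prop:generic}.
In case (2), they are birational torsors under abelian varieties, and so they are isomorphic.
We conclude by Proposition \ref{prop:recover}.
\end{proof}

\subsection{Arbitrary partners.}

\begin{thm}\label{thm:partners}
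Assume that $E$ is not constant.
Then every partner $M'$ of $X^{[n]}$ is $K$-equivalent to $J^a(X)^{[n]}$ for some $a$ prime to $\ord \xi$.
The map $Y \mapsto Y^{[n]}$ is a bijection from the isomorphism classes of partners of $X$
to the $K$-equivalence classes of partners of $X^{[n]}$.
\end{thm}

\begin{proof}
Let $T'$ be the generic fiber of the morphism $f':M' \to C^{(n)}$ in Proposition \ref{prop:generic}.
A partner of a complex abelian variety is an abelian variety \cite{HN}, and $\overline{F} \cong \CC$.
So $T'$ is a torsor under an abelian variety $A'$ over $F$. Let $\zeta'$ be its class.

By Lemma \ref{lem:slice} (1), $\End_F(A)=\End_K(E)$, compatibly with the Rosati involutions.
Hence Lemma \ref{lem:SL2} applies to $A$, and the isomorphism in Lemma \ref{lem:torsor} is
$$
\psi=(\alpha \times \widehat{\alpha}^{-1}) \circ
\begin{pmatrix} a & b\\ k & l \end{pmatrix},\qquad al-bk=1.
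$$
In particular it is induced by an equivalence $\D(A) \to \D(A')$ over $F$.
By Lemma \ref{lem:torsor}, $\zeta'=\alpha_*(a\zeta)$ and $k\zeta=0$.
By Lemma \ref{lem:slice} (2), $k\xi=0$, and so $a$ is prime to $\ord \xi$.

Thus $M'$ is birational to $J^a(X)^{[n]}$ over $C^{(n)}$.
On both varieties, $m$ times the canonical class is numerically the pull-back of $H_n$.
Therefore the birational map is a $K$-equivalence.
The map $Y \mapsto Y^{[n]}$ is well defined by \cite{Pl}, and we have just seen that it is surjective.
It is injective by Corollary \ref{cor:elliptic} (2), which applies because
every partner of $X$ is again relatively minimal elliptic with numerically non-trivial canonical class
(Proposition \ref{prop:generic}).
\end{proof}

\section{Other non-ruled surfaces}\label{sect:other}

\subsection{Non-minimal surfaces and surfaces of general type.}

\begin{prop}\label{prop:nonminimal}
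Let $X$ be a non-minimal surface with $\kappa(X) \geq 0$.
If $X^{[n]}$ and $Y^{[n]}$ are $K$-equivalent for some $n \geq 1$, then $X \cong Y$.
\end{prop}

\begin{proof}
We use induction on $n$. A $K$-equivalence of surfaces is an isomorphism, so we assume that $n \geq 2$.
Let $\ell \subset X$ be a $(-1)$-curve.
The divisor $D_\ell$ is covered by the curves $\ell+z$, on which the canonical class has degree $-1$.
Hence its strict transform $D' \subset Y^{[n]}$ is covered by curves of negative canonical degree.
Let $\mu:Y \to Y_0$ be the minimal model.
We have $K_Y=\mu^*K_{Y_0}+\sum_i a_i\Gamma_i$ with $a_i>0$ and $\Gamma_i \cong \mathbb{P}^1$.
So $K_{Y^{[n]}}$ is the sum of a nef divisor and $\sum_i a_iD_{\Gamma_i}$.
Therefore $D'=D_\Gamma$, where $\Gamma$ is one of the $\Gamma_i$.

We get a birational map $\ell \times X^{[n-1]} \dashrightarrow \Gamma \times Y^{[n-1]}$.
The second factors are not uniruled, so it descends to a birational map
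$X^{[n-1]} \dashrightarrow Y^{[n-1]}$.
We take common resolutions $V$ of the first map and $V_0$ of the second,
with a morphism $\nu:V \to V_0$.
Let $\Xi$ be the pull-back of $K_{Y^{[n-1]}}$ to $V_0$ minus that of $K_{X^{[n-1]}}$.
Let $S$ and $S'$ be general fibers of $V \to \ell$ and $V \to \Gamma$.
Restricting the $K$-equivalence to the strict transform of $D_\ell$, we obtain
$$
-S-(K_Y \cdot \Gamma)S' \equiv \nu^*\Xi.
$$
The degree on a general fiber of $\nu$ shows that $(K_Y \cdot \Gamma)=-1$.
Hence $\nu^*\Xi_{|S} \equiv S'_{|S}$ is nef.
Since $S \to V_0$ is surjective, $\Xi$ is nef.
Restricting to $S'$ instead, we see that $-\Xi$ is nef.
Thus $\Xi \equiv 0$, that is, $X^{[n-1]}$ and $Y^{[n-1]}$ are $K$-equivalent.
\end{proof}

The next statement overlaps with \cite{BOR}. We include a short proof.

\begin{prop}\label{prop:general}
Let $X$ be a minimal surface of general type and $n \geq 2$.
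If $\D(X^{[n]}) \cong \D(Y^{[n]})$, then $X \cong Y$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:can} and \eqref{eq:hilb}, $Y$ is minimal of general type and
$X_c^{(n)} \cong Y_c^{(n)}$, where $X_c$ and $Y_c$ are the canonical models.
It is sufficient to recover the birational type of $X$ from $X_c^{(n)}$.
If $n=2$, then every component of the singular locus is birational to $X$.

Assume that $n \geq 3$.
The germ at $z=\sum_i m_ix_i$ is $\CC^{2n}/G_z$ with $G_z=\prod_i G_i \wr \mathfrak{S}_{m_i}$,
where $G_i \subset \SL(2,\CC)$ is the local fundamental group at $x_i$.
As $G_z$ contains no pseudo-reflection, the germ determines it up to conjugacy \cite{Pr}.
Suppose that $G_z$ is conjugate to $\mathfrak{S}_n$ acting on $(\CC^2)^n$.
Its fixed subspace has dimension $2$, so exactly one $x_i$ is a smooth point.
The complementary representation is isotypic, so only one factor of $G_z$ is non-trivial.
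Hence $z=nx$ or $z=x+(n-1)x_0$, with $x$ smooth and $x_0$ singular.
The second case gives $|G_0|^{n-1}=n$, which is impossible.
Thus the locus of such points $z$ is the smooth part of $X_c$, embedded diagonally.
\end{proof}

\subsection{Abelian surfaces.}

\begin{prop}\label{prop:abelian}
Let $X$ and $Y$ be abelian surfaces with an equivalence $\Phi:\D(X^{[n]}) \to \D(Y^{[n]})$.
Then $\D(X) \cong \D(Y)$.
\end{prop}

\begin{proof}
Since $X^{[n]}$ is symplectic of irregularity $2$, we have
$\Aut^0(X^{[n]}) \times \Pic^0(X^{[n]})=P(X)$.
A point $v=(a,L)$ acts by $G_v=L_n \otimes t_{a*}(-)$.
By Rouquier \cite{Ro}, conjugation by $\Phi$ gives an isomorphism
$\psi:P(X) \to P(Y)$ of algebraic groups.

The kernels of the $G_v$ are simple sheaves, so
a flat family of them over $P(X)$ is unique up to a line bundle on $P(X)$.
The resulting families of kernels of $G_v \circ G_{v'}$ and of $G_{v'} \circ G_v$ differ by a line bundle
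$\mathcal{L}_{X,n}$ on $P(X) \times P(X)$, which does not depend on this choice.
Hence $(\psi \times \psi)^*\mathcal{L}_{Y,n} \cong \mathcal{L}_{X,n}$.

For $L \in \widehat{X}$, $L_n$ is the pull-back of $L$ by the sum map $X^{[n]} \to X$.
This map carries $t_a$ to $t_{na}$.
Therefore $\mathcal{L}_{X,n}=\mathcal{L}_{X,1}^{\otimes n}$, where
$\mathcal{L}_{X,1}$ is the skew-symmetrization of the Poincar\'{e} biextension.
The group of biextensions is $\Hom(P(X),\widehat{P(X)})$, which is torsion free.
So $(\psi \times \psi)^*\mathcal{L}_{Y,1} \cong \mathcal{L}_{X,1}$, that is, $\psi$ is isometric.
We conclude by Theorem \ref{thm:orlov}.
\end{proof}

\subsection{Enriques surfaces.}

For an Enriques surface $X$, let $N_X \cong U \oplus U(2) \oplus E_8(-2)$ be
the anti-invariant part of the second cohomology of its K3 cover.
By the theory of periods (\cite{Ho}, \cite{Na}), the Hodge lattice $N_X$ determines $X$,
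and the local Torelli theorem holds.
Moreover every reflection of $N_X$ in a vector of negative square is, up to sign, a monodromy operator.

The lattice $N_X^\vee(2) \cong U(2) \oplus U \oplus E_8(-1)$ has a unique odd unimodular overlattice $I_X$,
and it is the even sublattice of $I_X$ (cf.~\cite{Al}).
Thus $I_X \cong I_{2,10}$ and $O(N_X)=O(I_X)$.
By a root of $I_{2,10}$, we mean a vector of square $-1$ or $-2$.
We use the same word for the corresponding vectors in a rescaled copy.
In an orthogonal basis, one sees that the vectors of square $-1$ span $I_{2,10}$, and that
the vectors of square $-2$ span its even sublattice.

\begin{lem}\label{lem:lattice}
Let $I=I_{2,10}$, and let $I' \subset I \otimes \QQ$ be a lattice isometric to $I(\mu)$,
where $\mu$ is a square-free positive integer.
Assume that
\begin{equation}\label{eq:angle}
\frac{4(r \cdot r')^2}{(r^2)({r'}^2)} \in \ZZ
\end{equation}
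for all roots $r \in I$ and $r' \in I'$. Then $\mu=1$ and $I'=I$.
\end{lem}

\begin{proof}
Let $I_0$ be the even sublattice of $I$, and $I'_0$ the corresponding sublattice of $I'$.
For $(r^2)=-2$ and $({r'}^2)=-2\mu$, \eqref{eq:angle} gives $(r \cdot r') \in \mu\ZZ$.
Hence $I'_0 \subset \mu I_0^\vee$.
The discriminants of these lattices are $4\mu^{12}$ and $\mu^{24}/4$, so the index is $4/\mu^6$.
Therefore $\mu=1$.

For $(r^2)=-2$ and $({r'}^2)=-1$, we get $2(r \cdot r')^2 \in \ZZ$, that is, $(r \cdot r') \in \ZZ$.
Hence $I_0 \subset {I'}^\vee=I'$.
Since $I$ is the only odd unimodular overlattice of $I_0$, we get $I'=I$.
\end{proof}

\begin{prop}\label{prop:enriques}
Let $X$ and $Y$ be Enriques surfaces and $n \geq 2$.
If $\D(X^{[n]}) \cong \D(Y^{[n]})$, then $X \cong Y$.
\end{prop}

\begin{proof}
(I) Let $\widetilde{M} \to M:=X^{[n]}$ be the canonical double cover, and
$\mathcal{H}_X$ the anti-invariant part of $H^*(\widetilde{M},\QQ)$.
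The G\"{o}ttsche-Soergel decomposition with local coefficients \cite{NW} reads
\begin{equation}\label{eq:GS}
\mathcal{H}_X=\bigoplus_{\sum_k ka_k=n}\;
\bigotimes_{k \text{ odd}}S^{a_k}(N_X \otimes \QQ) \otimes
\bigotimes_{k \text{ even}}S^{a_k}H^*(X,\QQ).
\end{equation}
It is natural in families and respects the Hodge structures up to Tate twists.
Thus $\fg_X:=\mathfrak{so}(N_X \otimes \QQ)$ is a Lie subalgebra of $\End(\mathcal{H}_X)$.

By \eqref{eq:GS} and its untwisted analogue, $h^{p,0}(\widetilde{M})=0$ for $0<p<2n$.
Hence the second Hochschild cohomology of $\widetilde{M}$ is $H^1(T_{\widetilde{M}})$.
It acts faithfully on $H^*(\widetilde{M},\CC)$ by contraction.
Its invariant part $H^1(T_M)$ is isomorphic to the $(2n-1,1)$-part of $\mathcal{H}_X \otimes \CC$.
Only the summand $S^n(N_X \otimes \QQ)$ contributes to this part, so its dimension is $10$.
Contraction is the differential of the period map.
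By \eqref{eq:GS} and the local Torelli theorem, we see that $H^1(T_X) \to H^1(T_M)$ is an isomorphism, and
that $H^1(T_M)$ acts on $\mathcal{H}_X \otimes \CC$ as the Hodge component $\fg_X^{-1,1}$.
This component and its complex conjugate generate $\fg_X \otimes \CC$.

(II) The equivalence lifts to an equivalence of the canonical covers commuting with the involutions \cite{BM2}.
Its cohomological transform intertwines the contraction actions of
Hochschild cohomology (\cite{CRV}, see \cite[sect.~2]{Ta}).
So it restricts to an isomorphism $\Phi^H:\mathcal{H}_X \to \mathcal{H}_Y$ which conjugates
$\fg_X^{-1,1}$ to $\fg_Y^{-1,1}$.
As $\Phi^H$ is defined over $\QQ$, it conjugates $\fg_X$ to $\fg_Y$.

An isomorphism of orthogonal Lie algebras in $12$ variables comes from a similitude.
Hence this conjugation is $\Ad \varphi$ for a similitude $\varphi:N_X \otimes \QQ \to N_Y \otimes \QQ$.
Its multiplier is positive, since the signature is $(2,10)$.
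It respects the Hodge structures, since $N_X^{0,2}$ is the subspace annihilated by $\fg_X^{-1,1}$.
Multiplying $\varphi$ by a rational number, we may assume that
$I':=\varphi^{-1}(I_Y)$ is isometric to $I_X(\mu)$ for a square-free positive integer $\mu$.

(III) Let $\Lambda_X \subset \mathcal{H}_X$ be the lattice of anti-invariant Mukai vectors of
classes in the topological $K$-theory of $\widetilde{M}$.
It is invariant under monodromy, and $\Phi^H(\Lambda_X)=\Lambda_Y$.
A monodromy operator inducing $\pm\gamma$ on $N_X$ acts on $\fg_X$ by $\Ad \gamma$.
Hence the lattice $\fg_X \cap \End(\Lambda_X)$ is preserved by $\Ad s_r$ and $\Ad s_{r'}$, where
$s_r$ and $s_{r'}$ are the reflections in any roots $r \in I_X$ and $r' \in I'$.

The eigenvalues of $s_rs_{r'}$ are $\lambda,\lambda^{-1},1,\dots,1$, where
$$
\lambda+\lambda^{-1}+2=\frac{4(r \cdot r')^2}{(r^2)({r'}^2)}.
$$
Both $\lambda$ and $\lambda^{-1}$ are eigenvalues on $\fg_X=\wedge^2(N_X \otimes \QQ)$, so
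they are algebraic integers.
Thus \eqref{eq:angle} holds.
By Lemma \ref{lem:lattice}, $\varphi$ is an isometry $I_X \to I_Y$.
It is then a Hodge isometry $N_X \to N_Y$, and so $X \cong Y$.
\end{proof}

\begin{thm}\label{thm:converse}
Let $X$ be a surface as in Theorem \ref{thm:A}, $Y$ a smooth projective surface and $n \geq 2$.
Then the following conditions are equivalent.
\begin{enumerate}
\item[(i)] $\D(X) \cong \D(Y)$.
\item[(ii)] $\D(X^{[n]}) \cong \D(Y^{[n]})$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) implies (ii) by \cite{Pl}. We assume (ii).

If $X$ is a relatively minimal elliptic surface with $\kappa(X) \ne 0$, then
we apply Corollary \ref{cor:elliptic}.
If $X$ is minimal of general type, then we apply Proposition \ref{prop:general}.
If $X$ is non-minimal with $\kappa(X) \geq 0$, then $K_X$ is big or $(K_X^2)<0$.
By \eqref{eq:hilb} and Lemma \ref{lem:K}, the Hilbert schemes are $K$-equivalent, and
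we apply Proposition \ref{prop:nonminimal}.

In the remaining cases, $X$ is an abelian, Enriques or K3 surface.
By Lemma \ref{lem:can} (3), $\omega_Y$ has the same order as $\omega_X$ and $q(Y)=q(X)$.
So $Y$ is of the same kind as $X$.
The claim now follows from Proposition \ref{prop:abelian}, Proposition \ref{prop:enriques}
and Beckmann's theorem for K3 surfaces \cite[sect.~9]{Be}.
\end{proof}

\section{Examples}\label{sect:example}

Let $E$ be the generic fiber of a general rational elliptic surface with a section.
Its $j$-map is non-constant and is preserved by no non-trivial automorphism of $\mathbb{P}^1$.
Let $X$ be the relatively minimal model of a torsor of order $N>2$ under $E$, and assume that
$K_X \not\equiv 0$.

An isomorphism $J^a(X) \cong J^b(X)$ preserves the fibration, since the fibration
is defined by a multiple of the canonical class.
It acts trivially on the base and by $\pm 1$ on $E$.
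So it exists if and only if $a=\pm b$ in $\ZZ/N\ZZ$.
By Theorem \ref{thm:partners}, the partners of $X^{[n]}$ fall into exactly
$\phi(N)/2$ $K$-equivalence classes for every $n \geq 2$, where $\phi$ is Euler's function.

\begin{ex}
Let $X$ be a Dolgachev surface with coprime multiplicities $m_1,m_2 \geq 2$.
Then $N=m_1m_2$.
All partners of $X^{[n]}$ have nef canonical class, so birational partners are $K$-equivalent.
Hence they have exactly $\phi(m_1m_2)/2$ birational types.
\end{ex}

\begin{ex}
Let $X$ have a single multiple fiber, of multiplicity $N$.
Then all $J^a(X)$ are rational surfaces.
We get $\phi(N)/2$ rational varieties $J^a(X)^{[n]}$ which are derived equivalent and
pairwise not $K$-equivalent.
For $n=1$, such examples are due to Uehara \cite{Ue}.
\end{ex}

\begin{thebibliography}{AKW}

\bibitem[Al]{Al} Allcock, D., {\it The period lattice for Enriques surfaces,}
Math. Ann. 317 (2000).

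\bibitem[AKW]{AKW} Antieau, B., Krashen, D., Ward, M.,
{\it Derived categories of torsors for abelian schemes,} Adv. Math. 306 (2017).

\bibitem[BSV]{BSV} Bansal, A., Sarkar, S., Vats, S.,
{\it Automorphisms of punctual Hilbert schemes and symmetric powers of varieties,} preprint.

\bibitem[Be]{Be} Beckmann, T.,
{\it Derived categories of hyper-K\"{a}hler manifolds: extended Mukai vector and integral structure,}
Compos. Math. 159 (2023).

\bibitem[BOR]{BOR} Belmans, P., Oberdieck, G., Rennemo, J. V.,
{\it Automorphisms of Hilbert schemes of points on surfaces,} Trans. Amer. Math. Soc. 373 (2020).

\bibitem[Br]{Br} Bridgeland, T., {\it Fourier-Mukai transforms for elliptic surfaces,}
J. Reine Angew. Math. 498 (1998).

\bibitem[BM1]{BM1} Bridgeland, T., Maciocia, A.,
{\it Complex surfaces with equivalent derived categories,} Math. Z. 236 (2001).

\bibitem[BM2]{BM2} Bridgeland, T., Maciocia, A.,
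{\it Fourier-Mukai transforms for quotient varieties,} J. Geom. Phys. 122 (2017).

\bibitem[CRV]{CRV} Calaque, D., Rossi, C., Van den Bergh, M.,
{\it C\u{a}ld\u{a}raru's conjecture and Tsygan's formality,} Ann. of Math. 176 (2012).

\bibitem[Ho]{Ho} Horikawa, E., {\it On the periods of Enriques surfaces I, II,}
Math. Ann. 234, 235 (1978).

\bibitem[Hu]{Hu} Huybrechts, D., {\it Fourier-Mukai transforms in algebraic geometry,}
Oxford Univ. Press, 2006.

\bibitem[HN]{HN} Huybrechts, D., Nieper-Wi{\ss}kirchen, M.,
{\it Remarks on derived equivalences of Ricci-flat manifolds,} Math. Z. 267 (2011).

\bibitem[Ka]{Ka} Kawamata, Y., {\it $D$-equivalence and $K$-equivalence,}
J. Differential Geom. 61 (2002).

\bibitem[LO]{LO} Lieblich, M., Olsson, M.,
{\it Derived equivalences over base schemes and support of complexes,} preprint (2022).

\bibitem[Mu]{Mu} Mukai, S.,
{\it Duality between $D(X)$ and $D(\hat{X})$ with its application to Picard sheaves,}
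Nagoya Math. J. 81 (1981).

\bibitem[Na]{Na} Namikawa, Y., {\it Periods of Enriques surfaces,} Math. Ann. 270 (1985).

\bibitem[NW]{NW} Nieper-Wi{\ss}kirchen, M.,
{\it Twisted cohomology of the Hilbert schemes of points on surfaces,} Doc. Math. 14 (2009).

\bibitem[Or]{Or} Orlov, D.,
{\it Derived categories of coherent sheaves on abelian varieties and equivalences between them,}
Izv. Math. 66 (2002).

\bibitem[Pl]{Pl} Ploog, D., {\it Equivariant autoequivalences for finite group actions,}
Adv. Math. 216 (2007).

\bibitem[Po]{Po} Polishchuk, A.,
{\it Symplectic biextensions and a generalization of the Fourier-Mukai transform,}
Math. Res. Lett. 3 (1996).

\bibitem[PS]{PS} Popa, M., Schnell, C.,
{\it Derived invariance of the number of holomorphic 1-forms and vector fields,}
Ann. Sci. \'{E}c. Norm. Sup\'{e}r. 44 (2011).

\bibitem[Pr]{Pr} Prill, D.,
{\it Local classification of quotients of complex manifolds by discontinuous groups,}
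Duke Math. J. 34 (1967).

\bibitem[Ro]{Ro} Rouquier, R., {\it Automorphismes, graduations et cat\'{e}gories triangul\'{e}es,}
J. Inst. Math. Jussieu 10 (2011).

\bibitem[Ta]{Ta} Taelman, L., {\it Derived equivalences of hyperk\"{a}hler varieties,}
Geom. Topol. 27 (2023).

\bibitem[To]{To} Toda, Y., {\it Fourier-Mukai transforms and canonical divisors,}
Compos. Math. 142 (2006).

\bibitem[Ue]{Ue} Uehara, H., {\it An example of Fourier-Mukai partners of minimal elliptic surfaces,}
Math. Res. Lett. 11 (2004).

\end{thebibliography}

\end{document}
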